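\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Xf}{\mathcal{X}^{\mathrm{fr}}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Imtr}{Im\,tr}
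\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\vol}{vol}

\title{Coassociative ALE Fibrations\\ by Reduction of an Exact Three-Form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Barbosa's theorem that commuting Higgs fields on a closed three-manifold $Q$ deform a coassociative fibration by ADE singularities over $Q$ into coassociative ALE fibrations with closed $G_2$-structures. We take Kronheimer's quotient in the fibers of a vector bundle over $Q$ that carries an explicit exact three-form. This form descends to the quotient precisely when the level of the moment map is a closed one-form, which follows from the F-term equations. The D-term plays the same role for a four-form. The deformed $G_2$-structure is given by a formula.
\end{abstract}

\tableofcontents

\section{Introduction}

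By work of Szendr\H{o}i \cite{Sz} and of Diaconescu, Donagi and Pantev \cite{DDP}, the deformations of certain Calabi--Yau threefolds with a curve of ADE singularities are governed by Higgs bundles on that curve. Barbosa \cite{Ba} found a counterpart in $G_2$-geometry. The curve becomes a closed three-manifold $Q$, and the threefold becomes an orbifold $M_0\to Q$ with coassociative fibers $\C^2/\Gamma$.

Let $G$ be the compact group that corresponds to $\Gamma$ under the McKay correspondence, with Lie algebra $\g$, Cartan subalgebra $\h$ and Weyl group $W$. The relevant Higgs bundles consist of a connection $A$ on the trivial $G$-bundle $\mathcal P_G\to Q$ and a field $\theta\in\Omega^1(Q,\Ad\mathcal P_G)$, subject to equations coming from M-theory \cite{PW}. For \emph{commuting} fields these read
\begin{align}
[\theta\wedge\theta]=0,\qquad F_A=0,\qquad d_A\theta&=0 &&\text{(F-terms)},\label{F}\\
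d_A{*\theta}&=0 &&\text{(D-term)}.\label{D}
\end{align}
Diagonalizing $\theta$ gives a section $s$ of $(T^*Q\otimes\h)/W$, or equivalently a branched $W$-cover of $Q$, called its cameral cover. We prove the following result, whose precise form is Theorem \ref{main}.

\begin{theorem}[Barbosa {\cite[Theorem 1.1 and \S4.5]{Ba}}]\label{intro}
Let $(M_0,\varphi_0)\to Q$ be a coassociative ADE fibration of type $\Gamma$, and let $\mathcal B$ be the space of cameral covers of solutions of \eqref{F}. There is a deformation family $f:\mathcal F\to\mathcal B$ with central fiber $(M_0,\varphi_0)$ and the following properties.
\begin{enumerate}
\item Over the part of $Q$ where $s$ is unramified, $M_s=f^{-1}(s)$ is a bundle of hyperk\"ahler ALE spaces of type $\Gamma$, and these are coassociative for a closed $G_2$-structure $\varphi_s$.
\item If \eqref{D} holds as well, the fiberwise cohomology class of $\varphi_s$ is the derivative of a harmonic affine section $h_s$.
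\end{enumerate}
\end{theorem}

The argument in \cite{Ba} builds a family of ALE spaces from Slodowy slices, simultaneous resolutions and twistor spaces. It then obtains hyperk\"ahler triples from the Torelli theorem, and completes them to a closed three-form with an existence result of Donaldson \cite{Do}. We use none of these. Apart from textbook facts, our only input is Kronheimer's description of ALE spaces as quotients of a vector space $Y$ by a compact group $F$ \cite{Kr}.

The key idea is to write down the closed form \emph{before} taking the quotient. The spaces $Y$ form a vector bundle over $Q$, and the moment map $\nu$ of this bundle takes values in one-forms on $Q$. There is a tautological invariant two-form $\beta$ on the bundle with $\iota_\xi\beta=-\langle\nu,\xi\rangle$ for $\xi\in\operatorname{Lie}F$. On the level set $\nu=\vt$, where $\vt$ is the diagonalized Higgs field, Cartan's formula gives
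\[
\iota_\xi\,d\beta=d\langle\vt,\xi\rangle=0 .
\]
So $d\beta$ descends to a closed three-form on the bundle of ALE spaces. Two things remain, both of which are passed over quickly in \cite{Ba}. The form must be independent of the diagonalization, which we check with an explicit formula for the action of $W$. It must also be made positive along the non-compact fibers, which we do by scaling.

The paper has two further sections. Section \ref{s2} describes the orbifolds to be deformed and the linear algebra of coassociative fibrations. Section \ref{s3} recalls Kronheimer's quotient, states the main theorem and proves its three parts in turn. Section \ref{weyl} is needed only to identify different diagonalizations of $\theta$, and its proof can be skipped on a first reading.

Several ingredients have precedents. The descent of $d\beta$ is an instance of multisymplectic reduction \cite[Theorem 4.1]{Bl}. Acharya and Witten \cite{AW} used Kronheimer's quotient with varying level to describe singular ALE fibrations over $\R^3$. The Weyl group action is that of Nakajima's reflection functors \cite{Na} (see also \cite{Lu,Maf}), which we write using the polar decomposition. The scaling argument follows Kronheimer's proof of the ALE property. The closest geometric results are those of Joyce and Karigiannis \cite{JK}, who construct closed $G_2$-structures on Eguchi--Hanson bundles from nowhere vanishing harmonic one-forms, and of Majewski \cite{Maj}, who uses an equivariant Kronheimer family to attach adiabatically torsion-free $Spin(7)$-models to harmonic sections. Parts 1 and 3 of Theorem \ref{main} have close analogues in \cite{Maj}.

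\section{Coassociative ADE Fibrations}\label{s2}

\subsection{The Orbifolds}

Let $S^\pm=\C^2$ be the defining representations of the factors of $Spin(4)=SU(2)_+\times SU(2)_-$. We realize $\HH\subset\Hom(S^+,S^-)$ as the real multiples of matrices in $SU(2)$, with
\[
|x|^2=\tfrac12\tr x^*x,\qquad J_ax=ix\sigma_a,\qquad \omega_a=\langle J_a\,\cdot\,,\cdot\,\rangle\qquad(a=1,2,3),
\]
where the $\sigma_a$ are the Pauli matrices. Then $J_1J_2=J_3$. The group $SU(2)_-$ preserves the forms $\omega_a$, and $SU(2)_+$ rotates them.

Fix a non-trivial finite subgroup $\Gamma\le SU(2)_-$ and put $K=SU(2)_+\times C_{SU(2)_-}(\Gamma)$. As in \cite[\S3.1]{Ba}, we are given a principal $K$-bundle $P$ over a closed three-manifold $Q$, the vector bundle $\V=P\times_K\HH$, and a twisting isomorphism $TQ\cong\Lambda^{2,+}\V$. The isomorphism gives $Q$ a metric and an orientation. A local section of $P$ then determines an oriented orthonormal coframe $e^a$, with dual frame $e_a$, and K\"ahler forms $\omega_a$ on the fibers. The twisting form
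\begin{equation}\label{eta}
\eta=-\sum_a e^a\otimes\omega_a
\end{equation}
is independent of the section. Put $v_Q=e^1\wedge e^2\wedge e^3$ and $M_0=\V/\Gamma$. A form on $M_0$ means a smooth $\Gamma$-invariant form on $\V$.

We fix a connection $\nabla$ on $P$ that induces the Levi-Civita connection of $Q$. One exists because $K$ is a product.

\subsection{Adapted Forms and Donaldson Data}

Let $M$ be a seven-manifold with a submersion to $Q$, whose fibers carry hyperk\"ahler triples $\omega_a$ such that \eqref{eta} is well defined. A connection $\bH$ on $M$ splits forms by (horizontal, vertical) degree, and turns $\eta$ into a three-form $\eta_\bH$ of type $(1,2)$. We call a three-form $\psi$ \emph{adapted} if
\[
\psi(\,\cdot\,,v,w)=-\sum_a\omega_a(v,w)\,e^a\qquad\text{for all vertical }v,w .
\]
The next lemma is the linear algebra underlying \cite{Do}.

\begin{lemma}\label{lin}
For an adapted form $\psi$ there are a unique connection $\bH=\bH(\psi)$ and a unique function $\lambda=\lambda(\psi)$ with $\psi=\eta_\bH+\lambda v_Q$. Their values at a point depend smoothly on the value of $\psi$ there. Where $\lambda>0$, the form $\psi$ is a $G_2$-structure with coassociative fibers.
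\end{lemma}

\begin{proof}
We need lifts $\tilde e_a$ of $e_a$ with $\psi(\tilde e_a,\tilde e_b,w)=0$ for all vertical $w$. Adding vertical vectors $v_a$ to the lifts changes this expression by $\langle J_bv_a-J_av_b,w\rangle$. So it suffices to show that the linear map $(v_a)\mapsto(J_bv_a-J_av_b)_{a<b}$, between spaces of dimension $12$, is injective. An element of its kernel satisfies $v_2=-J_3v_1$, $v_3=-J_1v_2$ and $v_1=-J_2v_3$. Hence $v_1=-v_1$, and all $v_a$ vanish. If $\lambda>0$, then $\psi$ is the standard $G_2$-form built from $\lambda^{1/3}e^a$ and $\lambda^{-1/3}\omega_a$, and it vanishes on the fibers.
\end{proof}

Note that $\lambda(\psi+cv_Q)=\lambda(\psi)+c$ for any function $c$, and that $\lambda$ is homogeneous of degree one when $\psi$ and $\eta$ are rescaled together.

Split $d=d_f+d_\bH+F_\bH$ into parts of bidegree $(0,1)$, $(1,0)$ and $(2,-1)$, and put $\mu=\lambda v_Q$. The components of $d\psi=0$ are Donaldson's conditions on $(\eta,\mu,\bH)$:
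\begin{equation}\label{don}
d_f\eta=0,\qquad d_\bH\eta=0,\qquad d_f\mu=-F_\bH(\eta).
\end{equation}
Let $\Theta=\sum_a{*e^a}\wedge\omega_a$, of type $(2,2)$, and let $\vol$ be the fiberwise volume form. The \emph{adiabatic limit} of the torsion-free condition \cite{Do}, \cite[\S3.2]{Ba}, for $\mu=v_Q$, is the system
\begin{equation}\label{adi}
d_f\eta=d_\bH\eta=0,\qquad d_f\mu=0,\qquad d_f\Theta=d_\bH\Theta=0,\qquad d_\bH\vol=0 .
\end{equation}

\begin{definition}\label{def}
A \emph{coassociative ADE fibration} is an orbifold $M_0$ as above, together with a closed adapted form $\varphi_0$ on an open neighborhood $N$ of the zero section. We require that $\lambda(\varphi_0)>0$, and that $\bH_0=\bH(\varphi_0)$ satisfies $|\bH_0-\nabla|\le\mathrm{const}\cdot|x|$ on $N$. The main case is $N=M_0$.
\end{definition}

\begin{remark}
The growth condition stands in for the asymptotic flatness required in \cite[\S3.3]{Ba}, for which no rate is specified. It holds whenever $\bH_0$ is linear, as is assumed for the construction in \cite[\S4.3]{Ba}, or asymptotic to a linear connection. It also holds for an arbitrary $\bH_0$ on a relatively compact neighborhood, since $\Gamma$-invariance forces $\bH_0-\nabla$ to vanish on the zero section. If $\bH_0$ comes from a connection on $P$, then $d_{\bH_0}\eta=0$ says that it is torsion-free on $TQ$, and we take $\nabla=\bH_0$.
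\end{remark}

\section{The Deformation Family}\label{s3}

\subsection{Kronheimer's Quotient}

Decompose the regular representation of $\Gamma$ as $R=\bigoplus_{k=0}^nR_k\otimes E_k$, where the $R_k$ are irreducible, $R_0$ is trivial and $\dim E_k=\dim R_k=n_k$. Write $S^-\otimes R_k=\bigoplus_l n_{kl}R_l$. By the McKay correspondence, $(n_{kl})_{k,l\ge1}$ is the adjacency matrix of the Dynkin diagram of $\g$. Put
\[
Y=\big(\HH\otimes_\R\operatorname{Herm}(R)\big)^\Gamma,\qquad F=\prod_{k\ge1}U(E_k),\qquad \f=\operatorname{Lie}F,
\]
where the Hermitian endomorphisms of $R$ carry the inner product $|\Gamma|^{-1}\tr$. Then $Y$ is a flat hyperk\"ahler space with commuting actions of $K$ and $F$. The diagonal matrices $\operatorname{diag}(gx)_{g\in\Gamma}$ give a $K$-equivariant hyperk\"ahler embedding $\HH\subset Y$. The K\"ahler forms of $Y$ have primitives $\alpha_a$, and $F$ has moment maps $\nu_a$, given by
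\[
\alpha_a=\tfrac12\omega_a(y,dy),\qquad\langle\nu_a(y),\xi\rangle=\alpha_a(\xi y)\quad(\xi\in\f).
\]

We identify $\zeta\in\h$ with the $F$-invariant functional $\xi\mapsto\sum_k\zeta^k\Imtr\xi_k$, where $\zeta^k$ is the value of the $k$-th simple root on $\zeta$. Put
\[
Z=\R^3\otimes\h,\qquad X_\zeta=\nu^{-1}(\zeta)/F\quad(\zeta\in Z),\qquad\X=\nu^{-1}(Z)/F .
\]
We also write $\zeta:\X\to Z$ for the projection. A point of $Z$ is \emph{regular} if no root vanishes on all three of its components.

\begin{theorem}[Kronheimer {\cite[\S\S2--4]{Kr}}]\label{kron}\leavevmode
\begin{enumerate}
\item[(a)] $F$ acts freely on $\nu^{-1}(0)\setminus\{0\}$, and $\HH\subset Y$ induces an isomorphism $\HH/\Gamma\cong X_0$.
\item[(b)] For regular $\zeta$, the group $F$ acts freely on $\nu^{-1}(\zeta)$, and $X_\zeta$ is a connected hyperk\"ahler ALE four-manifold of type $\Gamma$. For any $\zeta$, the space $X_\zeta$ is a four-dimensional orbifold whose singular points are isolated and are the non-free orbits.
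\item[(c)] For regular $\zeta$, the classes $[\omega_a]$ are the images of the components $\zeta_a$ under a linear isomorphism $\h\to H^2(X_\zeta,\R)$ that is locally constant in $\zeta$.
\end{enumerate}
\end{theorem}

As for any hyperk\"ahler quotient \cite{HKLR}, $\nu$ is a submersion wherever $F$ acts freely. So the free orbits form a real analytic manifold $\Xf\subset\X$ on which $\zeta$ is a submersion. Together with (b), this shows that the union $\X^\circ$ of the regular fibers is dense in $\X$.

The function $r=|y|$ is proper on $\X$, and the dilation $y\mapsto ty$ multiplies $\zeta$ by $t^2$. Since $\{r=1\}$ is compact, every dilation-invariant open neighborhood of $X_0\setminus\{0\}$ contains a cone
\[
\mathcal C_\epsilon=\{r>0,\ |\zeta|\le\epsilon r^2\},\qquad\epsilon>0 .
\]
In particular $\mathcal C_\epsilon\subset\Xf$ for small $\epsilon$.

\subsection{The Weyl Group Action}\label{weyl}

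\begin{proposition}\label{W}
The action of $W$ on $Z$ lifts to a continuous action on $\X$ that preserves $r$ and commutes with $K$ and with dilations. It restricts to a smooth action on $\Xf$ preserving the fiberwise forms $\omega_a$. The stabilizer of $\zeta$ acts trivially on $X_\zeta$.
\end{proposition}

\begin{proof}
\emph{Step 1: the simple reflections.} Fix $k\ge1$ and regard $y\in Y$ as a $\Gamma$-map $S^+\otimes R\to S^-\otimes R$. Its $R_k$-isotypic part is a linear map
\[
D:S^+\otimes E_k\to T_k:=\Hom_\Gamma(R_k,S^-\otimes R)
\]
between spaces of dimension $2n_k$. As an $F$-module $T_k$ is $\bigoplus_ln_{kl}E_l$, and as a $K$-module it is $R_k^*\otimes S^-$. We have $n_{kk}=0$, and the Hermitian condition only determines the $k$-th block row of $y$ from its $k$-th block column. So $Y$ is the orthogonal sum of $\Hom(S^+\otimes E_k,T_k)$ and the space of blocks not involving $k$, on which $U(E_k)$ acts trivially.

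After rescaling the metric of $T_k$, the first summand contributes $\Imtr(\sigma_aD^*dD)$ to $\alpha_a$. An element $\xi\in\f$ acts on it by $D\mapsto\xi_TD-D\xi_k$, where $\xi_T$ is the action on $T_k$. So its contribution to $\langle\nu_a,\xi\rangle$ is
\begin{equation}\label{mom}
\Imtr(D\sigma_aD^*\xi_T)-\Imtr(\sigma_aD^*D\,\xi_k).
\end{equation}
Thus the $U(E_k)$-component of the equation $\nu(y)=\zeta$ says that
\[
D^*D=m+z,\qquad z=\sum_az_a\sigma_a,\qquad z_a=-\tfrac12\zeta_a^k,
\]
where $m$ is a Hermitian endomorphism of $E_k$ and $z$ acts on $S^+$. The eigenvalues of $z$ are $\pm|z|$, so $m-z$ is conjugate to $m+z$ and is non-negative. Put $p_\pm=\sqrt{m\pm z}$. We define $y'$ by keeping the other blocks of $y$ and replacing
\begin{equation}\label{refl}
D=Up_+\quad\text{by}\quad D'=Up_-,\qquad U\text{ unitary}.
\end{equation}

If $z=0$, then $y'=y$. If $z\ne0$, let $L_\pm\subset S^+$ be its eigenlines and put $E'=\ker(m-|z|)$. Then $\ker p_\pm=L_\mp\otimes E'$. Hence $U$ is determined up to an element of $U(E')$ acting on $L_-\otimes E'$, and $y'$ is determined up to the action of $U(E')\subset U(E_k)$.

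Still for $z\ne0$, let $p=\frac12\big(\sqrt{m+|z|}+\sqrt{m-|z|}\big)$, an invertible endomorphism of $E_k$. Checking on $L_\pm$ gives $p_\pm=p\pm\frac12zp^{-1}$, and therefore
\begin{equation}\label{key}
p_+\sigma_ap_+-p_-\sigma_ap_-=z\sigma_a+\sigma_az=2z_a .
\end{equation}
So $D'\sigma_aD'^*=D\sigma_aD^*+\zeta_a^k$, while $D'^*D'=m-z$. By \eqref{mom}, $\nu(y')$ is obtained from $\zeta$ by $\zeta^k\mapsto-\zeta^k$ and $\zeta^l\mapsto\zeta^l+n_{kl}\zeta^k$ for $l\ne k$. This is the $k$-th simple reflection.

The relation \eqref{refl} between $y$ and $y'$ is symmetric and closed. It is invariant under $F$, $K$ and dilations, and it preserves the proper function $r$. It therefore defines a continuous involution $w_k$ of $\X$ commuting with $K$ and dilations.

\emph{Step 2: smoothness.} Suppose $z\neq0$, the orbit of $y'$ is free, and $g\in F$ fixes $y$. Then $gy'$ is another choice for $y'$, so $g\in U(E_k)$. Since $D$ is injective on $L_+\otimes E_k$, we get $g=1$. Thus $w_k$ preserves $\Xf$.

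At a point of $\Xf$ with $z=0$ we have $m>0$, because $U(\ker m)$ fixes $y$. Nearby $D$ is invertible, and $D'=Dp_+^{-1}p_-$ is real analytic.

Near a point with $z\ne0$, trivialize $L_\pm$ and write $D=(D_+,D_-)$. The map $D_+$ is injective, and its image is orthogonal to that of $D_-$. Put $U_+=D_+(m+|z|)^{-1/2}$. Choose a smoothly varying isometry $U_-$ from $E_k$ onto the orthogonal complement of the image of $U_+$, and put $B=U_-^*D_-$. If $B=g\sqrt{B^*B}$ with $g\in U(E_k)$, then we can take $U=(U_+,U_-g)$, and
\[
D'g^{-1}=\Big(U_+B^*,\ U_-\sqrt{BB^*+2|z|}\Big).
\]
The right side is smooth. Hence $w_k$ is smooth on $\Xf$.

\emph{Step 3: the K\"ahler forms.} Where $z\ne0$ and $D$ is invertible, $y\mapsto y'$ is a smooth map, and
\[
\Imtr(\sigma_aD^*dD)=\Imtr(p_+\sigma_ap_+U^*dU)+\Imtr(\sigma_ap_+dp_+).
\]
The same holds for $D'$ with $p_-$ in place of $p_+$. The last term is the same in both cases, because
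\[
\tr(\sigma_ap_+dp_+)-\tr(\sigma_ap_-dp_-)=\tr\big(\sigma_a(p\,d(zp^{-1})+zp^{-1}dp)\big)=2n_k\,dz_a
\]
is real. By \eqref{key} we obtain, as one-forms on this part of $\nu^{-1}(Z)$,
\begin{equation}\label{prim}
\alpha_a(y')=\alpha_a(y)+\zeta^k_a\,d\arg\det D .
\end{equation}
By Step 2, $D$ is invertible on $X_0\setminus\{0\}$, and hence on a cone $\mathcal C_\epsilon$. For regular $\zeta$, the function $|\det D|^2$ is analytic on the connected manifold $X_\zeta$, so it is non-zero on a dense set. Differentiating \eqref{prim} along $X_\zeta$ shows that $w_k$ preserves $\omega_a$ on $\X^\circ$, and by continuity on $\Xf$.

\emph{Step 4: the relations.} Let $w$ be a word in the $w_k$ that is trivial in $W$, and let $\zeta$ be regular. Then $w$ acts by isometries on the spaces $X_{t\zeta}$. It is the identity at $t=0$, and it is analytic near $\{t=0\}$ away from the vertex. Suppose it is not the identity there. Then in analytic coordinates $(t,x)$ on this family we have
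\[
w(t,x)=\big(t,\ x+t^\ell v(x)+O(t^{\ell+1})\big)
\]
for some $\ell\ge1$ and some non-zero vector field $v$ on $X_0\setminus\{0\}$. Since $w$ preserves the fiber metrics, $v$ is a Killing field. Since $w$ commutes with dilations, $v$ is homogeneous of degree $1-2\ell<0$. This is impossible, as Killing fields on $\R^4\setminus\{0\}$ are affine.

So, after a dilation, $w$ is an isometry of $X_\zeta$ fixing an open set, and is the identity. By density $w$ is trivial on $\X$, and we have an action of $W$. Finally, the stabilizer of any $\zeta$ is generated by reflections \cite[\S1.12]{Hu}. Each reflection is conjugate to some $w_k$, and $w_k$ is the identity where $\zeta^k=0$.
\end{proof}

\subsection{Higgs Fields and Cameral Sections}

Put $\E=T^*Q\otimes\h=P\times_KZ$, a subbundle of $T^*Q\otimes\Ad\mathcal P_G$. A commuting triple in $\g$ is conjugate to a triple in $\h$, which is unique up to $W$. So a field with $[\theta\wedge\theta]=0$ defines a continuous section $s$ of $\E/W$, its \emph{cameral section}. The preimage of $s(Q)$ in $\E$ is the cameral cover, and it determines $s$. The cover is unramified exactly over the open set $Q_s$ where $s$ is regular.

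\begin{lemma}\label{cam}
Locally on $Q_s$, the section $s$ lifts to a smooth $\h$-valued one-form $\vt$, unique up to a constant element of $W$. If $d_A\theta=0$, then $d\vt=0$. If $d_A{*\theta}=0$, then $d{*\vt}=0$.
\end{lemma}

\begin{proof}
Over $Q_s$, the joint centralizer of the components of $\theta$ is a smoothly varying Cartan subalgebra. A local gauge transformation takes it to $\h$, and takes $\theta$ to a lift $\vt$. Uniqueness holds because $W$ acts freely on regular triples. In this gauge $d_A\theta=d\vt+[A\wedge\vt]$. The first term takes values in $\h$, and the second is orthogonal to $\h$ for the Killing form, so both vanish. The same argument applies to $*\vt$.
\end{proof}

The proof works for any connection, even a complex one. So it does not matter which bundle metric is used to form the adjoint in the D-term.

\subsection{The Main Theorem}

Let $\mathcal B$ be the set of cameral sections of solutions of \eqref{F}. It is invariant under $s\mapsto ts$.

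\begin{theorem}\label{main}
Let $(M_0,N,\varphi_0)$ be a coassociative ADE fibration of type $\Gamma$.
\begin{enumerate}
\item There is a family $u:\U\to\E/W$ whose restriction to the zero section is $M_0$. Over each point of $Q$ it is Kronheimer's family $\X/W\to Z/W$, with fiber $X_\zeta$ over the class of $\zeta$. On the dense open set of regular fibers, $u$ is a smooth bundle of hyperk\"ahler ALE spaces. There is a retraction $\rho:\U\to M_0$ over $Q$.

\item For $s\in\mathcal B$, put $M_s=u^{-1}(s(Q))$, $M_s^\circ=M_s|_{Q_s}$ and $N_s=M_s^\circ\cap\rho^{-1}(N)$. Thus $N_s=M_s^\circ$ when $N=M_0$. Then $N_s$ carries a closed $G_2$-structure $\varphi_s=\eta_s+\mu_s$ with coassociative fibers. Here $\eta_s$ is given by the ALE triples, and $(\eta_s,\mu_s,\bH(\varphi_s))$ satisfies \eqref{don}. The form $\varphi_s$ depends smoothly on the $1$-jet of $s$. As $t\to0^+$, we have $\varphi_{ts}\to\varphi_0$ in $C^\infty_{\mathrm{loc}}$ over $Q_s$, away from the zero section.

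\item If \eqref{D} holds, then $[\eta_s]=dh_s$ for a harmonic affine section $h_s$ of $H^2(M_s^\circ/Q_s,\R)$. Moreover $(\eta_s,v_Q,\bH)$ solves the adiabatic equations \eqref{adi} for a connection $\bH$ on $M_s^\circ$, which agrees with $\bH(\varphi_s)$ if $\bH_0=\nabla$.
\end{enumerate}
\end{theorem}

Theorem \ref{intro} follows by taking $\mathcal F$ to be the pullback of $\U$ under the evaluation map $Q\times\mathcal B\to\E/W$.

\begin{remark}
As in \cite[\S4.5]{Ba}, the deformed $G_2$-structure is defined over the regular set $Q_s$. Under the assumption of \cite[\S4.7]{Ba} that $s$ is transverse to the discriminant, $Q\setminus Q_s$ is finite. At these points $M_s$ need not be an orbifold: for $\Gamma=\mathbb Z_2$, a non-degenerate zero of $\vt$ gives the cone $\HH^2/U(1)$ over $\mathbb{CP}^3$ \cite{AW}.

``Harmonic'' refers to the metric of $Q$. In \cite[\S4.8]{Ba} this property is also described as the vanishing of a mean curvature. We make no claim about the metric induced by $h_s$, which is degenerate whenever $\dim\h<3$, and we verify \eqref{adi} directly instead.
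\end{remark}

\subsection{The Family of ALE Spaces}

\begin{proof}[Proof of Theorem \ref{main}, Part 1]
Put
\[
\U=(P\times_K\X)/W\longrightarrow(P\times_KZ)/W=\E/W .
\]
Theorem \ref{kron} and Proposition \ref{W} identify the fibers, and show that the restriction to the zero section is $P\times_KX_0=M_0$.

The map $(\zeta,r)$ is a submersion along $X_0\setminus\{0\}$, and hence on a cone $\mathcal C_\epsilon$. So vector fields on the regular part of $Z$ lift to vector fields on $\X^\circ$ that preserve $r$ on $\mathcal C_\epsilon$. Since $r$ is proper, their flows trivialize $\X^\circ$ locally over $Z$. As $W$ acts freely on regular triples, $u$ is a smooth bundle there.

To define $\rho$, choose a $K\times W$-invariant metric on the manifold $\Xf\cap\{r=1\}$, and take the nearest-point projection onto the compact submanifold $X_0\cap\{r=1\}$. Extend it by homogeneity to a map $\rho_0:\mathcal C_\epsilon\to X_0\setminus\{0\}$, for small $\epsilon$. Let $\chi:[0,\infty)\to[0,1]$ be smooth, equal to $1$ near $0$ and supported in $[0,\epsilon)$. Put
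\[
\rho=\chi(|\zeta|/r^2)\,\rho_0\ \text{ on }\mathcal C_\epsilon,\qquad\rho=0\ \text{ elsewhere}.
\]
This retraction $\X\to X_0$ is $W$-invariant, commutes with $K$ and dilations, and satisfies $r\circ\rho\le r$. It induces $\rho:\U\to M_0$.
\end{proof}

Local lifts of $\rho_0$ to $\HH$ give smooth local lifts of $\rho|_{\Xf}$, unique up to $\Gamma$. So forms on $M_0$ pull back under $\rho$ to smooth forms on $M_s^\circ$.

\subsection{Closed \texorpdfstring{$G_2$}{G2}-Structures by Reduction}

On the total space of $\Y=P\times_KY$, put
\[
\alpha_a^\nabla=\tfrac12\omega_a(y,\nabla y),\qquad\beta=\sum_ae^a\wedge\alpha_a^\nabla,\qquad\beta'=\sum_a{*e^a}\wedge\alpha_a^\nabla .
\]
The forms $\beta$ and $\beta'$ are globally defined and $F$-invariant. Compute at a point of $Q$ in a gauge where the connection form vanishes. There $de^a=0$, since $\nabla$ is torsion-free, and $d\alpha^\nabla_a=\omega_a+\frac12\omega_a(y,F_\nabla y)$. Hence
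\begin{equation}\label{dbeta}
d\beta=-\sum_ae^a\wedge\omega_a+\lambda_Yv_Q,\qquad d\beta'=\sum_a{*e^a}\wedge\omega_a ,
\end{equation}
where $\omega_a$ is extended by zero on $\nabla$-horizontal vectors and $\lambda_Y$ is a function.

The moment maps combine to a map $\nu=\sum_ae^a\otimes\nu_a:\Y\to T^*Q\otimes\f^*$. For a smooth $\h$-valued one-form $\vt$ on an open subset of $Q$, let $\mathcal L_\vt\subset\Y$ be the set of points where $\nu=\vt$ and $F$ acts freely. This is a submanifold, and $M_\vt=\mathcal L_\vt/F$ is a seven-manifold whose fibers over $Q$ are the smooth loci of the spaces $X_{\vt(q)}$.

\begin{lemma}\label{red}
If $d\vt=0$, then $d\beta|_{\mathcal L_\vt}$ descends to a closed adapted three-form $\psi_\vt$ on $M_\vt$. If $d{*\vt}=0$, then $d\beta'|_{\mathcal L_\vt}$ descends to a closed four-form.
\end{lemma}

\begin{proof}
For $\xi\in\f$ we have $\iota_\xi\beta=-\langle\nu,\xi\rangle$ and $\iota_\xi\beta'=*\langle\nu,\xi\rangle$. By invariance and Cartan's formula, on $\mathcal L_\vt$,
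\[
\iota_\xi d\beta=\langle d\vt,\xi\rangle,\qquad\iota_\xi d\beta'=-\langle d{*\vt},\xi\rangle .
\]
So each form is basic under the stated hypothesis. That $\psi_\vt$ is adapted follows from \eqref{dbeta}, since the K\"ahler forms of $X_\zeta$ are by definition those induced by the $\omega_a$.
\end{proof}

For $\vt=0$ we get the restriction of $d\beta$ to $\V\subset\Y$. So $\psi_0$ is a smooth form on all of $M_0$, and $\bH(\psi_0)=\nabla$.

\begin{lemma}\label{glue}
If $\vt$ is closed and regular, then $w^*\psi_{w\vt}=\psi_\vt$ for all $w\in W$. Hence the local forms $\psi_\vt$ define a closed adapted form $\psi_s$ on $M_s^\circ$.
\end{lemma}

\begin{proof}
It suffices to take $w=w_k$ and to work on the dense set where $D$ is invertible. The map $y\mapsto y'$ commutes with $K$. The function $\det D$ is $K$-invariant, since $K$ acts with determinant one on both $S^+\otimes E_k$ and $R_k^*\otimes S^-$. So \eqref{prim} holds with $\alpha_a^\nabla$ in place of $\alpha_a$, and on $\mathcal L_\vt$,
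\[
\beta(y')=\beta(y)+\vt^k\wedge d\arg\det D .
\]
The last term is closed. The second assertion follows from Lemma \ref{cam}.
\end{proof}

The form $\varphi_0-\psi_0$ is closed and vanishes on any two vertical vectors. The same is then true of its pullback by $\rho$. Therefore
\[
\hat\varphi_s=\psi_s+\rho^*(\varphi_0-\psi_0)
\]
is a closed adapted form on $N_s$. It remains to bound $\lambda(\hat\varphi_s)$ from below on each fiber. Let $\mathcal J\to Q$ be the vector bundle of $1$-jets of closed $\h$-valued one-forms. Give it a $W$-invariant Euclidean norm that dominates the norm of the value. Let $\mathcal J^\circ$ be the open set of jets with regular value.

\begin{lemma}\label{pos}
There is a smooth $W$-invariant function $\kappa:\mathcal J^\circ\to(0,\infty)$, with $\kappa(tj)=t\kappa(j)$ for $t>0$, such that for all $s\in\mathcal B$,
\[
|\lambda(\hat\varphi_s)-\lambda(\varphi_0)\circ\rho|\le\kappa(j^1\vt)\qquad\text{on }N_s .
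\]
\end{lemma}

\begin{proof}
Write $\varphi_0-\psi_0=\gamma_0+f_0v_Q$, where $\gamma_0$ has type $(2,1)$ with respect to $\nabla$. By the proof of Lemma \ref{lin}, $\gamma_0$ is a fixed linear function of $\bH_0-\nabla$. So $|\gamma_0|\le Cr$ for some constant $C$.

Let $j\in\mathcal J_q$ be the jet of a closed form $\vt$, regular or not. Let $x$ be a point of $M_\vt$ over $q$. Let $\gamma\in\Lambda^2T_q^*Q\otimes\V_q^*$, regarded as a three-form of type $(2,1)$ at a lift of $\rho(x)$ to $\V$. Put
\[
L(j,x,\gamma)=\lambda(\psi_\vt+\rho^*\gamma)\big|_x-\lambda(\psi_0+\gamma)\big|_{\rho(x)} .
\]
Since $f_0$ cancels, the difference to be estimated is $L(j^1\vt,x,\gamma_0(\rho(x)))$. The function $L$ has three properties.
\begin{enumerate}
\item[(i)] It is a smooth function of $(j,x,\gamma)$, because $\vt$ enters only through the tangent space of $\mathcal L_\vt$. Changing the local lift of $\rho$ merely acts on $\gamma$ by an element of $\Gamma$.
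\item[(ii)] It vanishes when $j=0$, because then $T_xM_\vt=T_xM_0$, and $\rho$ is the identity on $M_0$.
\item[(iii)] $L(t^2j,tx,t\gamma)=t^2L(j,x,\gamma)$, because dilation by $t$ multiplies $\beta$ by $t^2$ and commutes with $\rho$.
\end{enumerate}

Choose $\epsilon$ with $\mathcal C_\epsilon\subset\Xf$. The set $\{r=1,\ |j|\le\epsilon,\ |\gamma|\le C\}$ is compact. Since $\zeta$ is a submersion on $\Xf$, the components of $j$ are part of a local coordinate system near it. So (i) and (ii) give $|L|\le C'|j|$ on this set. By (iii),
\[
|L(j,x,\gamma)|\le C'|j|\qquad\text{whenever }|j|\le\epsilon r^2\text{ and }|\gamma|\le Cr .
\]
If $j$ ranges over a compact subset of $\mathcal J^\circ$, the remaining region $\{\epsilon r^2\le|j|,\ |\gamma|\le Cr\}$ is compact and consists of free orbits, so $L$ is bounded there too. Thus
\[
\Lambda(j)=\sup\{|L(j,x,\gamma)|:|\gamma|\le Cr(x)\}
\]
is locally bounded on $\mathcal J^\circ$. By (iii) it is homogeneous of degree one.

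To obtain $\kappa$, use a partition of unity to bound $\Lambda$ by a positive smooth function on the unit vectors of $\mathcal J^\circ$. Then sum over $W$ and extend homogeneously. The estimate follows because $|\gamma_0(\rho(x))|\le Cr(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, Part 2]
Define
\begin{equation}\label{formula}
\boxed{\ \varphi_s=\psi_s+\rho^*(\varphi_0-\psi_0)+\kappa(j^1\vt)\,v_Q\ }
\end{equation}
The last term is pulled back from the three-manifold $Q_s$, so it is closed. Hence $\varphi_s$ is closed and adapted. Lemma \ref{pos} gives $\lambda(\varphi_s)\ge\lambda(\varphi_0)\circ\rho>0$. By Lemma \ref{lin}, $\varphi_s$ is a $G_2$-structure with coassociative fibers, and \eqref{don} holds.

All three terms of \eqref{formula} depend smoothly on $j^1\vt$. Now replace $\vt$ by $t\vt$. The manifolds $M_{t\vt}$ form a smooth family, including at $t=0$, where the fiber is $M_0$ without its zero section. The first two terms are smooth in $t$ and add up to $\varphi_0$ at $t=0$. The third is $t\kappa(j^1\vt)v_Q$. This proves the convergence.
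\end{proof}

\subsection{The D-Term and the Adiabatic Equations}

\begin{proof}[Proof of Theorem \ref{main}, Part 3]
By Theorem \ref{kron}(c), in a flat local trivialization of $H^2(M_s^\circ/Q_s,\R)$ we have $[\eta_s]=-\vt$. This form is closed, so it has local primitives, and these differ by flat sections. They constitute an affine section $h_s$ with $dh_s=[\eta_s]$. By Lemma \ref{cam}, the D-term gives $d{*dh_s}=-d{*\vt}=0$, so $h_s$ is harmonic.

Take $\bH=\bH(\psi_s)$. If $\bH_0=\nabla$, then $\gamma_0=0$. In that case $\varphi_s-\psi_s$ is a multiple of $v_Q$, so $\bH=\bH(\varphi_s)$. The equations $d_f\eta=d_\bH\eta=0$ are components of $d\psi_s=0$, and $d_fv_Q=0$ is trivial.

At $y\in\mathcal L_\vt$, let $T\subset Y$ be the orthogonal complement of $\f y+\sum_aJ_a\f y$. It is a quaternionic subspace, it is tangent to $\mathcal L_\vt$, and it projects isomorphically onto the tangent space of the ALE fiber. Choose lifts $\tilde e_a$ tangent to $\mathcal L_\vt$ whose $\nabla$-vertical parts are orthogonal to $T$. Since $\omega_b(T,T^\perp)=0$, formula \eqref{dbeta} gives
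\[
d\beta(\tilde e_a,\tilde e_b,T)=0,\qquad d\beta'(\tilde e_1,\tilde e_2,\tilde e_3,T)=0 .
\]
The first identity says that the $\tilde e_a$ project to a basis of $\bH$. The second, with \eqref{dbeta}, says that the closed four-form of Lemma \ref{red} is exactly $\Theta$. Hence $d_f\Theta=d_\bH\Theta=0$.

The last equation follows from the others. Choose a coframe that is parallel at $q\in Q_s$. Let $\partial_a$ be the Lie derivative of fiberwise forms along the horizontal lift of $e_a$. Over $q$, the equations $d_\bH\eta=0$ and $d_\bH\Theta=0$ read
\[
\partial_a\omega_b=\partial_b\omega_a,\qquad\sum_a\partial_a\omega_a=0 .
\]
Differentiating $\omega_a\wedge\omega_b=2\delta_{ab}\vol$ gives $\omega_1\wedge\partial_1\omega_1=\partial_1\vol$ and, for $a\ne1$,
\[
\omega_1\wedge\partial_a\omega_a=-\omega_a\wedge\partial_a\omega_1=-\omega_a\wedge\partial_1\omega_a=-\partial_1\vol .
\]
Summing over $a$ gives $\partial_1\vol=0$. By symmetry, $d_\bH\vol=0$.
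\end{proof}

\end{document}
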